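\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free bounds for the Robin Laplacian]{Dimension-free bounds on the lowest eigenvalue of the Robin Laplacian on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lowest eigenvalue of the Robin Laplacian on a convex domain lies between $1/4$ and $\pi^2/4$ times an isoperimetric constant of the domain, for every positive boundary parameter and in every dimension. Both numbers are optimal. In two-sided estimates based on the inradius, the ratio of the two sides necessarily grows like the square of the dimension. We also extend the sharp P\'olya-type upper bound from the domain itself to all of its subsets.
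\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$ be a bounded convex domain and let $\sigma>0$ be a constant. The lowest eigenvalue of the Laplacian in $\Omega$ with the Robin condition $\partial_n u+\sigma u=0$ is
\begin{equation}\label{lambda}
\lambda_1(\sigma,\Omega)=\inf_{0\neq u\in H^1(\Omega)}\frac{\int_\Omega|\nabla u|^2\,dx+\sigma\int_{\partial\Omega}u^2\,d\nu}{\int_\Omega u^2\,dx},
\end{equation}
where $\nu$ is the surface measure and $n$ the outer unit normal. Kova\v{r}\'{\i}k \cite[Thm.~4.4]{ko} proved that
\begin{equation}\label{kov}
\frac14\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)}\ \le\ \lambda_1(\sigma,\Omega)\ \le\ 2K_N\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)} .
\end{equation}
Here $R_\Omega$ is the inradius and $K_N\sim N^2/4$ is the lowest Dirichlet eigenvalue of the unit ball. Savo \cite{sa} replaced the left hand side by the optimal lower bound $\lambda_1(\sigma,(-R_\Omega,R_\Omega))$; see also \cite{fls}, and \cite{gs} for comparisons with balls. From above one has the sharp P\'olya-type inequality
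\begin{equation}\label{polya}
\lambda_1(\sigma,\Omega)\le\lambda_1\big(\sigma,(-s,s)\big),\qquad s=|\Omega|/\nu(\partial\Omega),
\end{equation}
see Della Pietra \cite{dp}, the earlier papers \cite{po,sp}, and the quantitative version in \cite{bms}.

These results do not give the order of magnitude of $\lambda_1(\sigma,\Omega)$ uniformly in $N$. The two sides of \eqref{kov} differ by the factor $8K_N\sim 2N^2$. No estimate in terms of the inradius can do essentially better, since for large $\sigma$ the eigenvalues of a ball and of a long box with the same inradius differ by a factor close to $4K_N/\pi^2$. The bound \eqref{polya} can also be too large by a factor close to $N^2$, see Remark \ref{rem-cone}.

\smallskip

We have two aims. The first is to remove the dimension from \eqref{kov}. For a set $E\subseteq\Omega$, let $p(E)$ be the area of the part of its boundary lying inside $\Omega$ and let $w(E)$ be the area of the part lying on $\partial\Omega$, both divided by $|E|$. In Theorem \ref{thm-main} we prove that
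\begin{equation}\label{intro}
\frac14\,\C(\sigma,\Omega)\le\lambda_1(\sigma,\Omega)\le\frac{\pi^2}{4}\,\C(\sigma,\Omega),\qquad
\C(\sigma,\Omega)=\inf_{E}\big(p(E)^2+2\sigma\,w(E)\big),
\end{equation}
and that neither constant can be improved. The second aim is to show that \eqref{polya} is the case $E=\Omega$ of an inequality valid for every $E\subseteq\Omega$, see Theorem \ref{thm-iso}. This strengthens \eqref{polya} in every dimension $N\ge2$.

The lower bound in \eqref{intro} follows from Cheeger's classical argument, whose Robin version goes back to Bossel \cite{bo}. The infimum of $p+\beta w$ and a related Cheeger-type inequality were studied by Della Pietra, Nitsch, Oliva and Trombetti \cite{dnot}. Our contribution is the upper bound. For Dirichlet conditions it reduces to the reverse Cheeger inequality of Parini \cite{pa} and Brasco \cite{br}, see also \cite{cls}. Their proof applies P\'olya's inequality to the Cheeger set and then uses domain monotonicity, which is not available for finite $\sigma$.

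We start instead from Buser's idea \cite{bu} of using the distance from a hypersurface of controlled mean curvature, together with the volume comparison of Heintze and Karcher \cite{hk}. Our hypersurface is a capillary graph in $\Omega\times\R$. As in elliptic regularisation \cite{il}, the extra variable lets us avoid singular minimisers. The difficulty is that the graph does not meet $\partial\Omega\times\R$ orthogonally, so that its normals miss a region adjacent to the boundary. We cover this region by the normals of $\partial\Omega$, and reduce its contribution to a one-dimensional inequality which does not involve $N$.

\section{\bf Preliminaries}

\begin{assumption}
In all that follows $N\ge2$, the set $\Omega\subset\R^N$ is non-empty, open, bounded and convex, and $\sigma$ is a positive constant.
\end{assumption}

We write $\delta(x)=\dist(x,\partial\Omega)$. Let $\E(\Omega)$ be the family of sets $E\subseteq\Omega$ with $|E|>0$ and $1_E\in BV(\Omega)$. The precise definitions of $p$ and $w$ are
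$$
p(E)=\frac{|D1_E|(\Omega)}{|E|},\qquad w(E)=\frac1{|E|}\int_{\partial\Omega}1_E\,d\nu ,
$$
where the last integrand is the trace of $1_E$. The infimum in \eqref{intro} is taken over $\E(\Omega)$.

The Cheeger constant of $\Omega$ is $h(\Omega)=\inf_E\,(p(E)+w(E))$. Shrinking a set $E$ towards an interior point of $\Omega$ shows that $h(\Omega)$ is also the infimum of $p(E)$ over the sets with $w(E)=0$. Hence
\begin{equation}\label{c-h}
\C(\sigma,\Omega)\le h(\Omega)^2 .
\end{equation}
We recall the standard inequalities $R_\Omega^{-1}\le h(\Omega)\le\nu(\partial\Omega)/|\Omega|\le N R_\Omega^{-1}$, and that $h=N/R$ for a ball of radius $R$. If $\lambda_1^D(\Omega)$ denotes the lowest Dirichlet eigenvalue, then by \cite{pa,br}
\begin{equation}\label{dir}
\lambda_1(\sigma,\Omega)\le\lambda_1^D(\Omega)\le\frac{\pi^2}{4}\,h(\Omega)^2 .
\end{equation}

\begin{lemma}\label{lem-coarea}
Let $A,B>0$. If $A\,p(E)+B\,w(E)\ge1$ for all $E\in\E(\Omega)$, then
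\begin{equation}\label{func}
A\int_\Omega|\nabla f|\,dx+B\int_{\partial\Omega}f\,d\nu\ \ge\ \int_\Omega f\,dx
\end{equation}
for all $0\le f\in W^{1,1}(\Omega)$. Otherwise \eqref{func} fails for some Lipschitz function $f\ge0$ on $\R^N$.
\end{lemma}

\begin{proof}
The first claim follows by applying the hypothesis to the sets $\{f>t\}$ and using the coarea formula. For the second, take $E$ with $A\,p(E)+B\,w(E)<1$ and approximate $1_E$ strictly in $BV(\Omega)$ by functions from $W^{1,1}(\Omega)$. The traces then converge in $L^1(\partial\Omega)$, see \cite[Thms.~3.9 and 3.88]{afp}. Finally, approximate in $W^{1,1}(\Omega)$ by functions from $C_c^\infty(\R^N)$ and take absolute values.
\end{proof}

We can choose convex domains $\Omega_j\supset\overline\Omega$ with $C^\infty$ boundaries which converge to $\Omega$ in the Hausdorff distance. Their surface measures converge weakly to that of $\Omega$, see \cite{sch}.

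\begin{lemma}\label{lem-approx}
If $\lambda_1(\sigma,\Omega_j)\le1$ for all large $j$, then $\lambda_1(\sigma,\Omega)\le1$.
\end{lemma}

\begin{proof}
Let $u_j$ be the normalised first eigenfunction on $\Omega_j$. The Sobolev inequality in $BV(\R^N)$, applied to $u_j^2\,1_{\Omega_j}$, shows that $u_j^2$ is bounded in $L^{N/(N-1)}(\Omega_j)$. Therefore $\int_{\Omega_j\setminus\Omega}u_j^2\to0$, and consequently $\int_{\Omega_j\setminus\Omega}|\nabla(u_j^2)|\to0$.

The function $d=\dist(\cdot,\Omega)$ is convex, and outside $\overline\Omega$ it is locally $C^{1,1}$ with $|\nabla d|=1$. Apply the divergence theorem to $u_j^2\,\nabla d$ on $\Omega_j\cap\{d>\eta\}$ and let $\eta\to0$. Since $\Delta d\ge0$, we get
$$
\int_{\partial\Omega}u_j^2\,d\nu\le\int_{\partial\Omega_j}u_j^2\,d\nu+\int_{\Omega_j\setminus\Omega}|\nabla(u_j^2)|\,dx .
$$
Thus the quotient \eqref{lambda} of $u_j|_\Omega$ is at most $1+o(1)$.
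\end{proof}

We will also need the classical existence theorem for the capillary problem with positive gravity.

\begin{theorem}[\cite{ur,ge,ss}]\label{thm-cap}
Suppose that $\partial\Omega$ is of class $C^\infty$, and let $\eps>0$, $\beta\in(0,1)$ and $c\in\R$. Then there is $v\in C^2(\overline\Omega)$ such that
\begin{equation}\label{cap}
-\Div\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}+\eps v=c\quad\text{in }\Omega,\qquad
\frac{\partial_n v}{\sqrt{1+|\nabla v|^2}}=-\beta\quad\text{on }\partial\Omega .
\end{equation}
\end{theorem}

\section{\bf Test functions generated by a capillary surface}

Fix $\theta\in[0,\pi/2)$ and put, for $s,\tau\ge0$,
$$
\alpha(s)=\sin\big(\min\{s,\pi/2\}\big),\qquad \omega(\tau)=\cos\big(\max\{\theta-\tau,0\}\big).
$$
These are non-decreasing $C^1$ functions with $\alpha^2+\alpha'^2=\omega^2+\omega'^2=1$. For $|c|\le1$ define
$$
e(s,\tau,c)=1-\alpha^2\omega^2+\alpha'^2\omega^2+\alpha^2\omega'^2+2c\,\alpha\alpha'\omega\omega',
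$$
where $\alpha,\alpha'$ are evaluated at $s$ and $\omega,\omega'$ at $\tau$. The sum of the last three terms lies between $(\alpha'\omega-\alpha\omega')^2$ and $(\alpha'\omega+\alpha\omega')^2\le1$. Hence
\begin{equation}\label{e}
0\le e\le2,\qquad\text{and}\qquad e(s,\tau,c)=0\quad\text{if }s\ge\pi/2\text{ and }\tau\ge\theta .
\end{equation}
We call a function $r:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is $1$-Lipschitz and if
$$
g(\tau):=r(\tau)^2-\tau^2
$$
is concave and non-increasing.

\subsection{Reduction to dimension one}

\begin{proposition}\label{prop-red}
Let $\beta\in(0,1)$ and $L\ge\pi/2$. Let $q$ be a continuous function on $[0,L]$ such that $e(s,\tau,c)\le q(s)$ for all $s\in[0,L]$, $\tau\ge0$ and $|c|\le1$, and put $A=\int_0^Lq(s)\,ds$. Assume that every admissible $r$ satisfies
\begin{equation}\label{ray}
\sigma\,\alpha(r(0))^2\,\omega(0)^2+\int_{J}e\big(r(\tau),\tau,r'(\tau)\big)\,d\tau\ \le\ A\beta,
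\end{equation}
where $J=\{\tau\ge0:\ \tau\le\beta r(\tau)\ \text{ or }\ r(\tau)\ge L\}$. If $\lambda_1(\sigma,\Omega)>1$, then
$$
A\,\big(p(E)+\beta\,w(E)\big)\ge1\qquad\forall\,E\in\E(\Omega).
$$
\end{proposition}

\begin{proof}
Suppose that the conclusion fails. We will show that $\lambda_1(\sigma,\Omega)\le1$. By Lemma \ref{lem-coarea} there is a Lipschitz function $f\ge0$ on $\R^N$ with
\begin{equation}\label{c0}
c_0:=\frac1A\int_\Omega f\,dx-\int_\Omega|\nabla f|\,dx-\beta\int_{\partial\Omega}f\,d\nu>0 .
\end{equation}
The same inequality holds on $\Omega_j$ for large $j$. In view of Lemma \ref{lem-approx} we may therefore assume that $\partial\Omega$ is smooth.

\smallskip
\noindent\emph{Step 1: the surface.} Let $v$ solve \eqref{cap} with $c=1/A$, and let $\Sigma\subset\overline\Omega\times\R$ be its graph. Denote by
$$
m=\frac{(\nabla v,-1)}{\sqrt{1+|\nabla v|^2}}
$$
the downward unit normal and by $\kappa_1,\dots,\kappa_N$ the principal curvatures with respect to $m$. Since $\partial_nv<0$, the maximum of $v$ is attained in $\Omega$, and at that point \eqref{cap} gives $\eps v\le1/A$. Thus
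\begin{equation}\label{mean}
\kappa_1+\dots+\kappa_N=1/A-\eps v\ge0\qquad\text{on }\Sigma .
\end{equation}

For every Lipschitz function $\zeta$ we have
$$
\int_\Omega\frac{\nabla v\cdot\nabla\zeta}{\sqrt{1+|\nabla v|^2}}\,dx+\beta\int_{\partial\Omega}\zeta\,d\nu+\eps\int_\Omega v\zeta\,dx=\frac1A\int_\Omega\zeta\,dx .
$$
The choice $\zeta=f$ gives $\eps\int_\Omega vf\ge c_0$. Hence, with $v_+=\max\{v,0\}$,
\begin{equation}\label{large}
\eps\int_\Omega v_+^2\,dx\ \ge\ \frac{c_0^2}{\eps\,\|f\|_{L^2(\Omega)}^2}.
\end{equation}
Let $S$ be the area of the part of $\Sigma$ on which $v>0$. The choice $\zeta=v_+$, together with $\sqrt{1+t^2}\le1+t^2/\sqrt{1+t^2}$, gives
\begin{equation}\label{area}
A\,S+A\beta\int_{\partial\Omega}v_+\,d\nu\ \le\ \int_\Omega v_+\,dx+A|\Omega|-A\eps\int_\Omega v_+^2\,dx .
\end{equation}

\smallskip
\noindent\emph{Step 2: the test function.} For $X=(x,z)\in\R^N\times\R$ let $\rho(X)=\dist(X,\Sigma)$. We regard $\delta$ as a function of $X$ and $n$ as a horizontal vector in $\R^{N+1}$. On $\overline\Omega\times\R$ put
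$$
U=\alpha(\rho)\,\omega(\delta)\quad\text{if }z<v(x),\qquad U=0\quad\text{if }z\ge v(x).
$$
This function is Lipschitz, because $\alpha(0)=0$. Let
$$
G=\{(x,z):x\in\Omega,\ L<z<v(x)\},\qquad G_1=\{X\in G:\ \beta\rho<\delta,\ \rho<L\},
$$
and $G_2=G\setminus G_1$. Almost everywhere in $G$ we have $|\nabla\rho|=|\nabla\delta|=1$, and therefore
$$
F:=|\nabla U|^2+1-U^2=e(\rho,\delta,\nabla\rho\cdot\nabla\delta).
$$

\smallskip
\noindent\emph{Step 3: integration over $G_1$.} Let $X\in G_1$ and let $X_0\in\Sigma$ be a nearest point. We claim that $X_0\notin\partial\Omega\times\R$. Suppose the contrary. At $X_0$ we have $m\cdot n=-\beta$, so $n+\beta m$ is tangent to $\Sigma$ and is a positive multiple of the outer conormal of $\partial\Sigma$. Since $X_0$ minimises the distance from $X$,
$$
X-X_0=\rho(X)\,\big(a\,m+b\,(n+\beta m)\big)\qquad\text{with }|a|\le1,\ b\ge0 .
$$
By convexity, $\delta(X)$ does not exceed the distance from $X$ to the tangent hyperplane of $\partial\Omega\times\R$ at $X_0$. Hence
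$$
\delta(X)\le-(X-X_0)\cdot n=\rho(X)\,\big(a\beta-b(1-\beta^2)\big)\le\beta\rho(X),
$$
which contradicts $X\in G_1$.

Thus $X_0$ is an interior point of $\Sigma$. The segment from $X$ to $X_0$ stays below the graph, so $X=X_0+s\,m(X_0)$ with $s=\rho(X)<L$. In particular the last coordinate of $X_0$ is positive. The open ball of radius $s$ centred at $X$ misses $\Sigma$, so $1-s\kappa_i(X_0)\ge0$ for all $i$. By \eqref{mean} and the inequality between the arithmetic and geometric means, the Jacobian $\prod_i(1-s\kappa_i)$ of the map $(X_0,s)\mapsto X_0+s\,m(X_0)$ lies in $[0,1]$ at all such points. The area formula yields
\begin{equation}\label{g1}
\int_{G_1}F\,dX\le\int_{G_1}q(\rho)\,dX\le S\int_0^Lq(s)\,ds=A\,S .
\end{equation}

\smallskip
\noindent\emph{Step 4: integration over $G_2$.} Let $W=\{(y,z):y\in\partial\Omega,\ L<z<v(y)\}$. For $Y=(y,z)\in W$ put $r_Y(\tau)=\rho(Y-\tau n(y))$. Then
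$$
r_Y(\tau)^2-\tau^2=\min_{X_0\in\Sigma}\Big(|Y-X_0|^2-2\tau\,n(y)\cdot(Y-X_0)\Big),
$$
and $n(y)\cdot(Y-X_0)\ge0$ by convexity. A minimum of non-increasing affine functions is concave and non-increasing, so $r_Y$ is admissible.

Let $X=(x,z)\in G_2$ be a point with $F(X)\neq0$, and let $y\in\partial\Omega$ be nearest to $x$. Either $\delta\le\beta\rho$ at $X$, or else $\rho\ge L\ge\pi/2$, in which case $\delta<\theta$ by \eqref{e}. In both cases $\delta(X)<\rho(X)$. The segment from $X$ to $Y=(y,z)$ therefore misses $\Sigma$. It follows that $Y\in W$, and $\tau=\delta(X)$ belongs to the set $J$ associated with $r_Y$.

We now use the normal coordinates $x=y-\tau n(y)$, with $\tau$ less than the cut distance of $y$. They cover $\Omega$ up to a null set, and by convexity their Jacobian lies in $(0,1]$. In these coordinates $\delta=\tau$ and $\nabla\rho\cdot\nabla\delta=r_Y'(\tau)$ almost everywhere. On $\partial\Omega\times(L,\infty)$ the function $U$ equals $\alpha(r_Y(0))\,\omega(0)$ at $Y\in W$ and vanishes outside $W$. Since $e\ge0$, integration of \eqref{ray} over $W$ gives
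\begin{equation}\label{g2}
\int_{G_2}F\,dX+\sigma\int_L^\infty\!\!\int_{\partial\Omega}U^2\,d\nu\,dz\ \le\ A\beta\int_{\partial\Omega}v_+\,d\nu .
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.} We have $|G|\ge\int_\Omega v_+\,dx-L|\Omega|$. Hence \eqref{g1}, \eqref{g2} and \eqref{area} imply
$$
\int_L^\infty\Big(\int_\Omega\big(|\nabla_xU|^2-U^2\big)\,dx+\sigma\int_{\partial\Omega}U^2\,d\nu\Big)dz\ \le\ (A+L)|\Omega|-A\eps\int_\Omega v_+^2\,dx .
$$
By \eqref{large} the right hand side is negative for small $\eps$. For some $z$ the function $U(\cdot,z)$ then has quotient \eqref{lambda} less than $1$.
\end{proof}

\subsection{Two one-dimensional inequalities}

We verify \eqref{ray} for two choices of the parameters. In both proofs we use the function
$$
\phi(y)=2\,\alpha'(\sqrt y)^2=2\cos^2\big(\min\{\sqrt y,\pi/2\}\big),\qquad y\ge0 .
$$
Its derivative equals $-\sin(2\sqrt y)/\sqrt y$ on $(0,\pi^2/4)$ and vanishes afterwards. So $\phi$ is convex, non-increasing and $2$-Lipschitz.

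\begin{lemma}\label{lem-1}
Let $\sigma<2/\pi$. The hypotheses of Proposition \ref{prop-red} on $q$ and $r$ hold with
$$
\theta=0,\qquad L=A=\pi/2,\qquad q(s)=2\cos^2s,\qquad\beta=\pi\sigma/2 .
$$
\end{lemma}

\begin{proof}
Here $\omega\equiv1$ and $e(s,\tau,c)=\phi(s^2)$, so only \eqref{ray} needs a proof. Its integrand vanishes on $J$ outside the set
$$
I=\{\tau\ge0:\ \tau\le\beta r(\tau),\ r(\tau)<\pi/2\}.
$$
If $I\subseteq\{0\}$, then \eqref{ray} follows from $\sigma=2\beta/\pi<\pi\beta/2$. Otherwise let $T=\sup I$ and $Z=T/\beta$. By continuity $0<Z\le r(T)\le\pi/2$, so $g(T)\ge Z^2-T^2\ge0$. Put $y=r(0)^2$. For $t\in[0,1]$ the concavity of $g$ gives
$$
r(tT)^2\ \ge\ t^2T^2+(1-t)\,y+t\,(Z^2-T^2)\ \ge\ Z^2t^2+(1-t)\,y .
$$
Since $\alpha(r(0))^2\le\min\{y,1\}$, the left hand side of \eqref{ray} is at most $\beta\,\Phi(y)$, where
$$
\Phi(y)=\frac2\pi\min\{y,1\}+Z\int_0^1\phi\big(Z^2t^2+(1-t)y\big)\,dt .
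$$
We have to show that $\Phi\le\pi/2$. The function $\Phi$ is convex on $[0,1]$ and non-increasing on $[1,\infty)$, so it suffices to consider $y=0$ and $y=1$. Clearly $\Phi(0)=\int_0^Z2\cos^2s\,ds\le\pi/2$.

For $y=1$, convexity gives $\phi(Z^2t^2+1-t)\le t\,\phi(Z^2t)+(1-t)\phi(1)$. As $\cos^21<0.3$, we obtain
$$
\Phi(1)\le\frac2\pi+M(Z)+0.3\,Z,\qquad M(Z):=Z\int_0^1t\,\phi(Z^2t)\,dt .
$$
Note that $\pi/2-2/\pi>0.934$. We estimate $M$ in two ways.

First, $s\cos^2s\le s\exp(-s^2)\le\exp(-1/2)/\sqrt2<0.429$ on $[0,\pi/2]$. Taking $s=Z\sqrt t$, we find that $M(Z)\le2\cdot0.429\int_0^1\sqrt t\,dt=0.572$. For $Z\le1.2$ this gives $M(Z)+0.3Z\le0.932$.

Second,
$$
M(Z)\le Z^{-3}\int_0^{\pi^2/4}y\,\phi(y)\,dy=Z^{-3}\Big(\frac{\pi^4}{32}-\frac{3\pi^2}{8}+\frac32\Big)<0.85\,Z^{-3}.
$$
The convex function $0.85\,Z^{-3}+0.3Z$ is less than $0.86$ at $Z=1.2$ and at $Z=\pi/2$, hence also between these points. In all cases $\Phi(1)<\pi/2$.
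\end{proof}

\begin{lemma}\label{lem-2}
For every $\sigma>0$ the hypotheses of Proposition \ref{prop-red} on $q$ and $r$ hold with
$$
\theta=\arctan\sigma,\qquad L=5/2,\qquad q\equiv2,\qquad A=5,\qquad\beta=\theta/5 .
$$
\end{lemma}

\begin{proof}
The bound $e\le q$ is contained in \eqref{e}. We must show that the left hand side of \eqref{ray} is at most $\theta$. If $\tau\in J$ and $\tau>\theta$, then $r(\tau)\ge L$ or $r(\tau)\ge\tau/\beta>5$, and the integrand vanishes by \eqref{e}. So only $J_0=J\cap[0,\theta]$ matters. Note that $0\in J_0$.

If $r\ge\pi/2$ on $J_0$, then the left hand side of \eqref{ray} is at most
$$
\sigma\cos^2\theta+\int_0^\theta2\sin^2(\theta-\tau)\,d\tau=\theta .
$$

Suppose now that $r(\tau_1)<\pi/2$ for some $\tau_1\in J_0$. Then $\tau_1\le\beta r(\tau_1)$, and $g<\pi^2/4$ on $[\tau_1,\infty)$. Since $g$ is non-increasing, the set
$$
\{\tau\ge0:\tau\le\beta r(\tau)\}=\{\tau\ge0:(\beta^{-2}-1)\tau^2\le g(\tau)\}
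$$
is an interval $[0,T]$ with $T\ge\tau_1$. Using $\beta=\theta/5<\pi/10$ we get
$$
T\le\frac\pi2\,\frac{\beta}{\sqrt{1-\beta^2}}\le\frac{\pi\,\theta}{\sqrt{100-\pi^2}}\le\frac\theta3 .
$$
On $[T,\theta]$ we have $r^2<\pi^2/4+\theta^2<L^2$. Therefore $J_0=[0,T]$.

Since $\omega''=-\omega$ on $(0,\theta)$, almost everywhere on this interval
$$
e(r,\tau,r')=1+\alpha'(r)^2\omega^2+\frac{d}{d\tau}\big(\alpha(r)^2\,\omega\,\omega'\big).
$$
Put $s=\theta-T$ and $D=\alpha'(r(T))^2\in[0,1]$. Because $\omega'(0)=\sigma\omega(0)$, the left hand side of \eqref{ray} equals
\begin{equation}\label{picone}
T+\int_0^T\alpha'(r)^2\omega^2\,d\tau+(1-D)\sin s\cos s .
\end{equation}
For $\tau\le T$ we have $r(\tau)^2\ge r(T)^2-(T^2-\tau^2)$, again by the monotonicity of $g$. The function $\phi/2$ is non-increasing and $1$-Lipschitz, and $T\le s/2$. Hence
$$
\int_0^T\alpha'(r)^2\,d\tau\le DT+\frac23T^3\le\frac{Ds}{2}+\frac{s^3}{12}.
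$$
From $s^2<5/2$ we get $s/2\ge s^3/5$ and $s-\sin s\cos s\ge\frac23s^3(1-s^2/5)\ge s^3/3$. It follows that \eqref{picone} is at most
$$
T+s-\frac{Ds}{2}-(1-D)\frac{s^3}{3}+\frac{s^3}{12}\ \le\ \theta-\frac{s^3}{5}+\frac{s^3}{12}\ \le\ \theta .\qedhere
$$
\end{proof}

\section{\bf Estimates on $\lambda_1(\sigma,\Omega)$}

We first show that the eigenvalue controls the isoperimetric ratios of every subset of $\Omega$.

\begin{theorem}\label{thm-iso}
Let $k=\sqrt{\lambda_1(\sigma,\Omega)}$. Then every $E\in\E(\Omega)$ satisfies
\begin{align}
k^2&\le\frac\pi2\,k\,p(E)+\frac{\pi^2}{4}\,\sigma\,w(E),\label{iso1}\\
k&\le5\,p(E)+\arctan\Big(\frac\sigma k\Big)\,w(E).\label{iso2}
\end{align}
For every $\sigma>0$ and $N\ge2$, inequality \eqref{iso2} is asymptotically an equality along a family of boxes.
\end{theorem}

\begin{proof}
Let $0<t<k$. By scaling, $\lambda_1(\sigma/t,t\Omega)=k^2/t^2>1$. The ratios $p$ and $w$ of the set $tE$ in $t\Omega$ are $p(E)/t$ and $w(E)/t$. If $\sigma/t<2/\pi$, then Proposition \ref{prop-red} and Lemma \ref{lem-1}, applied to $t\Omega$ with the parameter $\sigma/t$, give
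$$
t\le\frac\pi2\Big(p(E)+\frac{\pi\sigma}{2t}\,w(E)\Big).
$$
If $\sigma/t\ge2/\pi$, the same inequality follows from \eqref{dir} and $h(\Omega)\le p(E)+w(E)$. Likewise, Proposition \ref{prop-red} and Lemma \ref{lem-2} give $t\le5p(E)+\arctan(\sigma/t)\,w(E)$. Letting $t\nearrow k$ proves \eqref{iso1} and \eqref{iso2}.

The lowest Robin eigenvalue of $(-1,1)$ is $k_\sigma^2$, where $k_\sigma$ is the positive solution of $k_\sigma=\arctan(\sigma/k_\sigma)$. Let $Q_\ell=(-1,1)\times(-\ell,\ell)^{N-1}$. Separation of variables shows that $\lambda_1(\sigma,Q_\ell)\to k_\sigma^2$ as $\ell\to\infty$. For $E=Q_\ell$ we have $p(E)=0$ and $w(E)=1+(N-1)/\ell$, so both sides of \eqref{iso2} tend to $k_\sigma$.
\end{proof}

\begin{remark}\label{rem-cone}
For $E=\Omega$, inequality \eqref{iso2} is equivalent to \eqref{polya}. Other sets can give much more. Consider the double cones
$$
\Omega_\ell=\{(x',x_N):\ |x'|/\ell+|x_N|<1\},\qquad\ell\to\infty .
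$$
Their inradius tends to $1$ and $\nu(\partial\Omega_\ell)/|\Omega_\ell|\to N$. For $E=\Omega_\ell\cap\{|x'|<\sqrt\ell\}$ we have $p(E)\to0$ and $w(E)\to1$. So \eqref{iso2} gives $\limsup\lambda_1(\sigma,\Omega_\ell)\le k_\sigma^2$, which matches the lower bound of \cite{sa}. The limit of the bound \eqref{polya} is larger than $k_\sigma^2$ by a factor which tends to $N$ as $\sigma\to0$ and to $N^2$ as $\sigma\to\infty$.
\end{remark}

We come to the main result.

\begin{theorem}\label{thm-main}
For every bounded convex domain $\Omega\subset\R^N$, $N\ge2$, and every $\sigma>0$,
\begin{equation}\label{main}
\frac14\,\C(\sigma,\Omega)\ \le\ \lambda_1(\sigma,\Omega)\ \le\ \frac{\pi^2}{4}\,\C(\sigma,\Omega).
\end{equation}
The constant $\pi^2/4$ is optimal in each dimension, and $1/4$ is the largest constant which is valid in all dimensions.
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} yields \eqref{kov}, with the same constant on the left and a constant of the same order $N^2$ on the right. Indeed, write $R=R_\Omega$. If $p(E)\ge1/R$, then $p(E)^2\ge\sigma/(R(1+\sigma R))$. Otherwise $w(E)\ge R^{-1}-p(E)\ge R\,(R^{-1}-p(E))^2$, and the minimum over $p$ of $p^2+\sigma R\,(R^{-1}-p)^2$ is $\sigma/(R(1+\sigma R))$. Using also \eqref{c-h} and the set $E=\Omega$, we obtain
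$$
\frac{\sigma}{R(1+\sigma R)}\le\C(\sigma,\Omega)\le\min\Big\{\frac{2N\sigma}{R},\frac{N^2}{R^2}\Big\}\le\frac{N(N+2)\,\sigma}{R(1+\sigma R)} .
$$
The ratio of the two sides of \eqref{main} is $\pi^2$. This is less than the ratio $8K_N$ in \eqref{kov} for every $N$, and for $N\ge6$ it is less than the ratio $4K_N/\pi^2$ which no inradius estimate can avoid. On the other hand, the lower bound of \cite{sa} remains better than the one in \eqref{main} on long boxes.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\C=\C(\sigma,\Omega)$ and $k^2=\lambda_1(\sigma,\Omega)$. Note that $\C>0$, since $p+w\ge h(\Omega)>0$.

We start with the upper bound. For $E\in\E(\Omega)$ put $a=\pi p(E)/(2k)$ and $b=\pi^2\sigma w(E)/(4k^2)$. By \eqref{iso1} we have $a+b\ge1$, whence
$$
\frac{\pi^2}{4k^2}\big(p(E)^2+2\sigma w(E)\big)=a^2+2b\ \ge\ a^2+2(1-a)\ \ge\ 1 .
$$
It remains to take the infimum over $E$.

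For the lower bound let $t=\sqrt\C/2$. Every $E\in\E(\Omega)$ satisfies $t\,p(E)+\sigma w(E)\ge\C/2$. This is clear if $p(E)\ge\sqrt\C$, and otherwise
$$
\sigma w(E)\ge\frac{\C-p(E)^2}{2}\ge\frac\C2-t\,p(E).
$$
Lemma \ref{lem-coarea} with $f=u^2$, $u\in H^1(\Omega)$, now gives
$$
\frac\C2\int_\Omega u^2\le2t\int_\Omega|u|\,|\nabla u|+\sigma\int_{\partial\Omega}u^2\le\int_\Omega|\nabla u|^2+\sigma\int_{\partial\Omega}u^2+\frac\C4\int_\Omega u^2 .
$$
Hence $k^2\ge\C/4$.

We turn to the optimality of the constants. For the boxes $Q_\ell$, inequality \eqref{c-h} shows that $\C(\sigma,Q_\ell)\le(1+(N-1)/\ell)^2$, while $\lambda_1(\sigma,Q_\ell)\to k_\sigma^2$. Since $k_\sigma\to\pi/2$ as $\sigma\to\infty$, the constant $\pi^2/4$ cannot be decreased in any dimension.

For the lower constant we use balls, as Ftouhi \cite{ft} did in the Dirichlet case. Let $B$ be a ball of radius $N$ in $\R^N$ and let $\sigma\ge1$. Then $p+w\ge h(B)=1$, so $p^2+2\sigma w\ge p^2+2(1-p)\ge1$ and $\C(\sigma,B)\ge1$. On the other hand, $\lambda_1(\sigma,B)\le K_N/N^2$. Here $\sqrt{K_N}$ is the first positive zero of the Bessel function $J_{N/2-1}$, which is asymptotic to $N/2$. Thus $K_N/N^2\to1/4$ as $N\to\infty$.
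\end{proof}

\begin{remark}
Two questions remain open. We do not know whether the coefficient $5$ in \eqref{iso2} can be replaced by $\pi/2$. Such an inequality would contain both \eqref{iso1} and \eqref{iso2}, and the boxes $Q_\ell$ with large $\sigma$ show that no smaller coefficient is possible. We also do not know the best lower constant in \eqref{main} for a fixed $N$. The corresponding Dirichlet problem is discussed in \cite{pa,ft}.
\end{remark}

\end{document}
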